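# Exponential Lower Bounds for the Betti Numbers of Nearly Pure Resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchsbaum, Eisenbud and Horrocks predicted that the $i$-th Betti number of a Cohen–Macaulay module of codimension $n$ is at least $\binom ni$. Walker proved the corresponding bound for the sum of the Betti numbers, but the general bounds for a single Betti number are linear in $n$. We prove that $\beta_i\ge\binom ni^{\theta}$ for every $i$ when the degrees of the maps in the resolution are comparable. Here $\theta>0$ depends only on the ratio of these degrees. We also obtain exponential bounds for the middle Betti numbers of tables lying in a band of width proportional to $n$, and of all pure resolutions of regularity $O(n)$. The results hold in every characteristic and for any number of generators. They come from quadratic inequalities on Betti tables, obtained by pairing supernatural bundles with the endomorphism complex of a resolution.

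## Introduction

Let $M\neq0$ be a graded Cohen–Macaulay module of codimension $n\ge2$ over a standard graded polynomial ring. Write its minimal free resolution as
$$F:\quad F_0\leftarrow F_1\leftarrow\cdots\leftarrow F_n\leftarrow0,\qquad F_i=\bigoplus_u S(-u)^{\beta_{i,u}},$$
and put $\beta_i=\operatorname{rank}F_i$. Extending the field and factoring out a regular sequence of linear forms does not change the $\beta_{i,u}$. We therefore assume that $S=K[x_1,\dots,x_n]$, with $K$ algebraically closed, and that $M$ has finite length. We set $m=n-1$.

Eisenbud and Schreyer [ES], proving the conjectures of Boij and Söderberg [BS], determined the Betti tables of such modules up to a scalar. The *pure table* of a degree sequence $d_0<\dots<d_n$ has, by [HK], the entries
$$\beta_{i,d_i}=\frac{c}{\prod_{l\ne i}|d_l-d_i|}\qquad(c>0). \tag{1}$$
The theorem of [ES] says that every Betti table is a positive linear combination of pure tables.

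This leaves open how small the scalar can be. The central question about it is the conjecture of Buchsbaum–Eisenbud [BE] and Horrocks [Ha] that $\beta_i\ge\binom ni$.

### Lower Bounds for Betti Numbers

The conjecture is known in several special cases, among them multigraded modules [Ch, Sa] and modules whose regularity is small compared with the degrees of their relations [Er]. Boocher, Huang and Wolf [BHW] study what follows for pure resolutions from the integrality of (1).

In general, Walker [Wa] proved that $\sum\beta_i\ge2^n$; see [VW] for characteristic two. For a single Betti number, the Syzygy Theorem of Evans and Griffith [EG] says that the $i$-th map of $F$ has rank at least $i$ for $i<n$. Applied to $F$ and to its dual, it gives
$$\beta_i\ge n\qquad(0<i<n). \tag{2}$$

None of these results controls a Betti number at which the table has a valley. For example, let $n=3N$ with $N$ even. Consider a degree sequence with $N$ gaps equal to $1$, then $N$ gaps equal to $100$, then $N$ gaps equal to $1$. Formula (1) gives $\beta_0=\beta_n\ge2^n\beta_{n/2}$, so Walker's bound says nothing about $\beta_{n/2}$. Each of the following theorems shows that $\beta_{n/2}$ is exponentially large.

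**Theorem 0.1.** *For every $\kappa\ge1$ there is $\theta=\theta(\kappa)>0$ with the following property. Suppose that for some $\delta>0$ we have $\delta\le v-u\le\kappa\delta$ whenever $\beta_{i,u}\ne0$ and $\beta_{i+1,v}\neq0$. Then*
$$\beta_i\ge\binom ni^{\theta}\qquad\text{for all }i.$$

This applies to every pure resolution whose largest gap is at most $\kappa$ times its smallest. No bound on the degrees themselves is needed. The next result allows the degrees in different columns to overlap.

**Theorem 0.2.** *For every $\kappa\ge1$ there is $\theta=\theta(\kappa)>0$ with the following property. Let $d_0,\dots,d_n$ be real numbers with $1\le d_{i+1}-d_i\le\kappa$, and let $1\le w\le n$. If $|u-d_i|\le w$ whenever $\beta_{i,u}\ne0$, then*
$$\beta_i\ge\binom ni^{\theta}\Big(\frac{w}{en}\Big)^{w}\qquad\text{for all }i.$$

Thus the middle Betti numbers are exponentially large even when the width $w$ is a small multiple of $n$. For pure resolutions we can allow large gaps, provided that the average gap is bounded.

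**Theorem 0.3.** *For every $\kappa\ge1$ and $0<\alpha\le\frac12$ there is $\gamma=\gamma(\kappa,\alpha)>0$ with the following property. If $F$ is pure and $d_n-d_0\le\kappa n$, then*
$$\beta_i\ge e^{\gamma n}\qquad\text{for }\alpha n\le i\le(1-\alpha)n.$$

These theorems fall short of the conjecture in two ways: they restrict the degrees, and their exponents are small. Within the stated classes they give the predicted order of magnitude of $\log\beta_i$.

### Quadratic Functionals of Resolutions

The linear inequalities of [ES] come from pairing $F$ with a supernatural bundle. Being homogeneous, they cannot bound the scalar in (1).

We pair the same bundles with quotients of the complex $\operatorname{Hom}(F,F)$. The terms of this complex have ranks quadratic in the Betti numbers, but the identity map spans a submodule of rank one. The complex is exact on projective space, so the identity must cancel against other terms. We choose the roots of the bundle so that only terms near a prescribed column can take part in the cancellation. This gives an inhomogeneous inequality among the Betti numbers in a window around that column.

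The use of a tensor square of $F$ to get past linear constraints is due to Walker [Wa], although we use no Adams operations. The bundles, and the spectral sequence argument, come from [ES]. They were applied to complexes other than resolutions by Eisenbud and Erman [EE].

### The Structure of This Paper

Section 1 introduces the bundles and the complexes that we pair, and §2 proves three quadratic inequalities. In §3 we use the Boij–Söderberg decomposition to compare the Betti numbers in a window. Theorems 0.1 and 0.2 are proved in §4, and Theorem 0.3 in §5.

## 1. Test Bundles and the Endomorphism Complex

For $0\le k\le m$, multiplication of binary forms defines a finite map
$$\pi:X_k=\mathbb P^k\times(\mathbb P^1)^{m-k}\longrightarrow\mathbb P^m$$
with $\pi^*\mathcal O(1)=\mathcal O(1,\dots,1)$. It maps each fiber $\mathbb P^k\times\{y\}$ isomorphically onto a linear subspace. The supernatural bundles of [ES] are direct images of line bundles under maps of this kind. It is simpler for us to work on $X_k$ itself. A twist $(t)$ always means a twist by $\pi^*\mathcal O(t)$.

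For positive integers $z_1,\dots,z_m$, let $L=\mathcal O(z_1-1,\dots,z_m-1)$ on $X_0=(\mathbb P^1)^m$. The Künneth formula gives
$$h^l(L(-t))=\begin{cases}\prod_j|z_j-t|&\text{if }l=\#\{j:z_j<t\},\\0&\text{otherwise.}\end{cases} \tag{3}$$
In particular, all cohomology vanishes when $t$ equals some $z_j$.

We also write $F$ for the complex of bundles on $X_k$ obtained by sheafifying and pulling back. It is exact, because $M$ has finite length. Hence the sheaves $Z_i=\operatorname{im}(F_i\to F_{i-1})$, for $1\le i\le n$, are nonzero vector bundles.

The complex $\mathcal A=\mathcal Hom(F,F)$, with
$$\mathcal A_p=\bigoplus_{j-i=p}\mathcal Hom(F_i,F_j),$$
is exact as well. A generator of $F_i$ of degree $u$ and a generator of $F_j$ of degree $v$ contribute a summand $\mathcal O(-t)$ with $t=v-u$. The differential maps $\mathcal Hom(F_i,F_j)$ to $\mathcal Hom(F_i,F_{j-1})\oplus\mathcal Hom(F_{i+1},F_j)$.

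Therefore, for $a\le a'$, the terms with $i\le a$ and $j\ge a'$ form a quotient complex $\mathcal A[a,a']$. If $a<a'$, this quotient is the tensor product of the left resolutions
$$F_0^*\to\dots\to F_a^*\quad\text{of }Z_{a+1}^*,\qquad F_n\to\dots\to F_{a'}\quad\text{of }Z_{a'}.$$
Its only homology is then $\mathcal Hom(Z_{a+1},Z_{a'})$, in homological degree $a'-a$.

Finally, for any bounded complex $\mathcal Q$ of coherent sheaves with homological indices, the hypercohomology spectral sequence gives
$$\dim\mathbb H^{-1}(\mathcal Q)\le\sum_ph^{p-1}(\mathcal Q_p). \tag{4}$$

## 2. Quadratic Inequalities on Betti Tables

The first inequality applies to every module of finite length.

**Theorem 2.1.** *Let $0\le b\le n$ and $1\le k\le n$. Let $\delta\ge1$ be an integer such that all nonzero entries of the differentials of $F$ have degree at least $\delta$. Let $A_k\le\dots\le A_n$ be positive integers such that $v-u\le A_p$ whenever $p\ge k$ and $\beta_{i,u}\beta_{i+p,v}\ne0$. Then*
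$$1\le\sum_{i\le b\le i+k}\ \sum_{v-u\ge k\delta}\beta_{i,u}\,\beta_{i+k,v}\ \prod_{p=1}^{k-1}\Big(\frac{v-u}{p\delta}-1\Big)\prod_{p=k+1}^n\Big(1-\frac{v-u}{A_p}\Big).$$

*Proof.* Work on $X_0$, with the line bundle $L$ given by
$$(z_1,\dots,z_m)=(\delta,2\delta,\dots,(k-1)\delta,A_{k+1},\dots,A_n).$$
The differential of $\mathcal A$ maps a summand $\mathcal O(-t)$ into summands $\mathcal O(-t')$ with $t'\le t-\delta$. So the summands $\mathcal O(-t)$ of $\mathcal A[b,b]_p$ with $t<p\delta$ form a subcomplex. Let $\mathcal Q$ be the quotient of $\mathcal A[b,b]$ by this subcomplex. It is concentrated in homological degrees $\ge0$, so $\mathcal Q_0$ is a subcomplex of $\mathcal Q$.

The identity of $F$ gives maps of complexes $\mathcal O\to\mathcal A\to\mathcal Q$. The composite is a split injection into $\mathcal Q_0$, since the identity of $F_b$ lies in the summands with $t=0$. Because $\mathcal A$ is exact, $H^0(L)$ injects into the kernel of
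$$H^0(\mathcal Q_0\otimes L)\longrightarrow\mathbb H^0(\mathcal Q\otimes L).$$
This kernel is a quotient of $\mathbb H^{-1}((\mathcal Q/\mathcal Q_0)\otimes L)$. By (4),
$$h^0(L)\le\sum_{p\ge1}h^{p-1}(\mathcal Q_p\otimes L).$$

Let $\mathcal O(-t)$ be a summand of $\mathcal Q_p$. If $p<k$, then $t\ge p\delta$, so at least $p$ of the $z_j$ are $\le t$. If $p>k$, then $t\le A_p$, so at most $p-2$ of the $z_j$ are $<t$. In both cases $H^{p-1}(L(-t))=0$ by (3).

Only $p=k$ remains. There $k\delta\le t\le A_k$, and each summand contributes at most $\prod_j|z_j-t|$. Dividing by $h^0(L)=\prod_j z_j$ gives the result. ∎

For the Koszul complex, take $\delta=1$ and $A_p=p$. The inequality becomes $\binom nk\le\sum\beta_i\beta_{i+k}$, which is an equality when $b=0$.

The other two inequalities are needed only for Theorem 0.3. For the rest of this section, $F$ is pure with degree sequence $d$. The first of them involves a single pair of columns.

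**Theorem 2.2.** *Let $0\le a<a'\le n$, and set $k=a'-a-1$ and $t=d_{a'}-d_a$. For $k+2\le p\le n$ let*
$$A_p=\max\{d_j-d_i:\ i\le a,\ j\ge a',\ j-i=p\}.$$
*Then*
$$1\le\beta_a\,\beta_{a'}\binom{t-1}{k}\prod_{p=k+2}^n\Big(1-\frac t{A_p}\Big).$$

*Proof.* The $A_p$ increase with $p$ and exceed $t$. Work on $X_k$, with
$$L=\mathcal O(0,A_{k+2}-1,\dots,A_n-1),\qquad\mathcal T=\mathcal Hom(Z_{a+1},Z_{a'}).$$
Let $\epsilon\in H^k(\mathcal T)$ be the class of the exact sequence
$$0\to Z_{a'}\to F_{a'-1}\to\dots\to F_{a+1}\to Z_{a+1}\to0.$$
If $k=0$, let $\epsilon$ be the identity map.

We claim that $\epsilon$ is nonzero on every fiber $\Lambda=\mathbb P^k\times\{y\}$. This is clear for $k=0$, so suppose $k\ge1$. Let $S'$ be the coordinate ring of the linear space $\pi(\Lambda)$. The homology of $F\otimes S'$ is the Koszul homology of $M$ on $n-k-1$ linear forms. The top Koszul homology contains the socle of $M$, so it is nonzero. Koszul homology is rigid: if it vanishes in one degree, it vanishes in all higher degrees [AB]. Since $a\le n-k-1$, it follows that $H_a(F\otimes S')\ne0$.

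On the other hand,
$$H_a(F\otimes S')=\operatorname{coker}\big(H^0_*(\Lambda,F_{a+1})\to H^0_*(\Lambda,Z_{a+1})\big),$$
where the star denotes the sum over all twists. Line bundles on $\Lambda$ have no intermediate cohomology. So the successive connecting maps embed this cokernel in $H^k_*(\Lambda,Z_{a'})$. Their composite is, up to sign, the product with $\epsilon|_\Lambda$. This proves the claim.

A nonzero section $s$ of $L$ restricts to a nonzero constant on some fiber $\Lambda$. Hence $s\epsilon\ne0$, and $h^0(L)\le h^k(\mathcal T\otimes L)$. With $\mathcal Q=\mathcal A[a,a']$ we have $H^k(\mathcal T\otimes L)=\mathbb H^{-1}(\mathcal Q\otimes L)$. So (4) gives
$$h^0(L)\le\sum_{p\ge k+1}h^{p-1}(\mathcal Q_p\otimes L).$$

If $p\ge k+2$ and $\mathcal O(-t')$ is a summand of $\mathcal Q_p$, then $t'\le A_p$. By the Künneth formula, $L(-t')$ has cohomology only in degrees at most $k+(p-k-2)=p-2$. These terms contribute nothing.

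The term $\mathcal Q_{k+1}=\mathcal Hom(F_a,F_{a'})$ contributes $\beta_a\beta_{a'}\binom{t-1}k\prod_p(A_p-t)$. Divide by $h^0(L)=\prod_p A_p$. ∎

The last inequality concerns the gaps of the degree sequence. Put
$$g(z)=\prod_{l=0}^n(z-d_l),\qquad W=d_n-d_0,$$
so that (1) reads $\beta_i=c/|g'(d_i)|$.

**Proposition 2.3.** *If $d_a<x\le y<d_{a+1}$, then*
$$c^2W^2\ \ge\ |g(x)g(y)|\,\exp\frac{m(y-x)}{3W}.$$

*Proof.* Set $T=3W$, and take $L$ on $X_0$ with all $z_j=T$. The terms of $\mathcal A[a,a+1]\otimes L$ have no higher cohomology. Hence neither does the bundle $\mathcal End(Z_{a+1})\otimes L$ that they resolve. This bundle contains $L$, so its Euler characteristic is at least $T^m$. Since the signs of the $g'(d_i)$ alternate,
$$T^m\le c^2\,\Big|\sum_{i\le a<j}\frac{(T+d_i-d_j)^m}{g'(d_i)\,g'(d_j)}\Big|.$$
As $\deg g=m+2$, the residue theorem identifies the right side with
$$\frac{c^2}{4\pi^2}\,\Big|\int_{\operatorname{Re}z=x}\int_{\operatorname{Re}z'=y}\frac{(T+z-z')^m}{g(z)\,g(z')}\,dz'\,dz\Big|.$$

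Write $\xi=\operatorname{Im}z$, $\xi'=\operatorname{Im}z'$ and $\ell=y-x$. Since $T-\ell\ge2W$,
$$|T+z-z'|^2\le(T-\ell)^2\,(1+\xi^2/W^2)(1+\xi'^2/W^2).$$
Also $|g(z)|\ge|g(x)|\,(1+\xi^2/W^2)^{(m+2)/2}$, and likewise for $z'$. Finally, $\int(1+\xi^2/W^2)^{-1}d\xi=\pi W$. Together these give
$$T^m\le\frac{c^2W^2\,(T-\ell)^m}{4\,|g(x)g(y)|},$$
and the proposition follows. ∎

## 3. Betti Numbers in a Window

We treat Theorems 0.1 and 0.2 together. We may assume that $\kappa$ is an integer. In this section and the next we make the following hypothesis, for an integer $\delta\ge1$ and a real number $w$ with $1\le w\le n$.

**(H)** *The nonzero entries of the differentials of $F$ have degree at least $\delta$. The degree sequences in the Boij–Söderberg decomposition of $M$ have gaps at least $\delta$. There are real numbers $d_i$, with $1\le d_{i+1}-d_i\le\kappa$, such that $|u/\delta-d_i|\le w$ whenever $\beta_{i,u}\ne0$.*

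Constants implied by $O(\cdot)$ depend only on $\kappa$. Fix a column $b$ and an integer $k$ with $w\le k\le n$, and put
$$\lambda=\log(n/k).$$
The *window* is the set of columns $i$ with $|i-b|\le k$.

**Proposition 3.1.** *Some column $i$ in the window satisfies*
$$\log\beta_i\ge\frac{k\lambda}{6\kappa}-O(k).$$

*Proof.* For $p\ge k$, the degree differences between $F_{i+p}$ and $F_i$ are at most $(\kappa p+2w)\delta$. So we may take $A_p=3\kappa p\delta$ in Theorem 2.1. For $k\delta\le t\le A_k$ we have
$$\prod_{p<k}\Big(\frac t{p\delta}-1\Big)\le\frac{(3\kappa k)^{k-1}}{(k-1)!}\le(3e\kappa)^k$$
and
$$\prod_{p>k}\Big(1-\frac t{A_p}\Big)\le\exp\Big(-\frac k{3\kappa}\sum_{p=k+1}^n\frac1p\Big)\le\exp\Big(1-\frac{k\lambda}{3\kappa}\Big).$$
The sum in Theorem 2.1 involves at most $k+1$ pairs of columns, all in the window. For one of these pairs, $\log(\beta_i\beta_{i+k})\ge k\lambda/(3\kappa)-O(k)$. ∎

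To transfer this bound to the center of the window, we show that $\log\beta_i$ is nearly linear in $d_i$ there.

**Proposition 3.2.** *There is a real number $h$ such that, throughout the window,*
$$\log\beta_i=\log\beta_b+h\,(d_i-d_b)+O(k+w\lambda).$$

*Proof.* Let $I$ be the set of columns $l$ with $|l-b|\le6\kappa k$. For an increasing sequence $y$, put
$$h(y)=\sum_{l\notin I}\frac1{y_l-y_b}.$$
We take $h=h(d)$. This number does not depend on the pure tables in the decomposition of $M$, so it suffices to prove the estimate for each of those tables.

Let $\delta y$ be the degree sequence of one of them. By (H), we have $|y_l-d_l|\le w$ and $|y_l-y_i|\ge|l-i|$. By (1), we must estimate $\psi_b-\psi_i$, where
$$\psi_i=\sum_{l\ne i}\log|y_l-y_i|.$$

For $l\in I\setminus\{i\}$ we have $|l-i|\le|y_l-y_i|=O(k)$. Since $k!\ge(k/e)^k$, these terms of $\psi_i$ sum to $(|I|-1)\log k+O(k)$. The main term is the same for all $i$ in the window.

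For $l\notin I$ we have $|y_i-y_b|\le3\kappa k\le\frac12|y_l-y_b|$. Hence
$$\log|y_l-y_i|=\log|y_l-y_b|-\frac{y_i-y_b}{y_l-y_b}+O\Big(\frac{k^2}{(l-b)^2}\Big).$$
Summing over $l$ gives
$$\psi_b-\psi_i=h(y)(y_i-y_b)+O(k).$$

Finally, $|h(y)|\le2\lambda$, and
$$|h(y)-h(d)|\le\sum_{l\notin I}\frac{2w}{(l-b)^2}=O(w/k).$$
Therefore $h(y)(y_i-y_b)=h(d)(d_i-d_b)+O(w\lambda+w)$, as required. ∎

## 4. Proof of the Binomial Bounds

**Theorem 4.1.** *There is $\theta=\theta(\kappa)>0$ such that* (H) *implies*
$$\beta_i\ge\binom ni^\theta\Big(\frac w{en}\Big)^w\qquad\text{for all }i.$$

*Proof.* We will choose small constants $\varepsilon\le1/e$ and then $\theta$, depending only on $\kappa$. Let $b$ minimize $\beta_b/\binom nb^\theta$. It suffices to prove the inequality for $i=b$. Hypothesis (H) is preserved by dualizing $F$, so we may assume $b\le n/2$.

Put $k=\lfloor\varepsilon b\rfloor$, and suppose first that $k\ge w$. The window lies in $[k,n-k]$. There the logarithms of consecutive binomial coefficients differ by at most $\lambda$. The choice of $b$ therefore gives
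$$\log\beta_{b\pm k}\ge\log\beta_b-\theta k\lambda.$$
Now $d_{b+k}-d_b\ge k$ and $d_{b-k}-d_b\le-k$. Apply Proposition 3.2 at the end of the window where $h\,(d_i-d_b)\le 0$. We obtain
$$|h|\,k\le\theta k\lambda+O(k+w\lambda).$$
A second application of Proposition 3.2 shows that
$$\log\beta_i\le\log\beta_b+\kappa\theta k\lambda+O(k+w\lambda)$$
throughout the window. Comparing with Proposition 3.1, we find a constant $C=C(\kappa)\ge1$, independent of $\varepsilon$ and $\theta$, such that
$$\log\beta_b\ge\Big(\frac1{6\kappa}-\kappa\theta-\frac C\lambda-\frac{Cw}k\Big)k\lambda. \tag{5}$$

Now set
$$\varepsilon=e^{-30\kappa C},\qquad B=60\kappa C/\varepsilon,\qquad\theta=\min\Big\{\frac1B,\ \frac1{30\kappa^2}\Big\}.$$

Suppose that $b\ge Bw$. Then $k\ge\varepsilon b/2\ge30\kappa Cw$, so (5) applies. Also $\lambda\ge\max\{30\kappa C,\ \log(en/b)\}$. Each of the three terms subtracted in (5) is at most $1/(30\kappa)$. Since $\binom nb\le(en/b)^b$, we get
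$$\log\beta_b\ge\frac{k\lambda}{15\kappa}\ge\frac{\varepsilon}{30\kappa}\,b\log\frac{en}b\ge\theta\log\binom nb.$$

Suppose instead that $b<Bw$. The function $x\log(en/x)$ increases on $(0,n]$, and $\log(en/x)$ decreases. So $\log\binom nb\le Bw\log(en/w)$. Hence
$$\binom nb^\theta\Big(\frac w{en}\Big)^w\le1\le\beta_b.\qquad∎$$

*Proof of Theorem 0.2.* Hypothesis (H) holds with $\delta=1$, because $F$ is minimal and degree sequences are strictly increasing sequences of integers. ∎

*Proof of Theorem 0.1.* We may take $\delta$ to be the least of the differences $v-u$, so that it is an integer. The degree sequences in the decomposition of $M$ consist of degrees of generators of the $F_i$. Their gaps therefore lie in $[\delta,\kappa\delta]$. Two generators of the same $F_i$ differ in degree by at most $\kappa\delta$, as one sees by comparing both with a generator in an adjacent column.

Thus, if $n\ge\kappa$, hypothesis (H) holds with $w=\kappa$. Theorem 4.1 gives $\binom ni^\theta\le n^{3\kappa}\beta_i$. By (2), the right side is at most $\beta_i^{3\kappa+1}$ for $0<i<n$.

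If $n<\kappa$, then (2) gives $\binom ni\le n^\kappa\le\beta_i^\kappa$ for $0<i<n$. In both cases the exponent $\theta/(3\kappa+1)$ works. The cases $i=0$ and $i=n$ are trivial. ∎

## 5. Pure Resolutions of Linear Regularity

We now prove Theorem 0.3. Fix $b$ with $\alpha n\le b\le(1-\alpha)n$. By (2), we may assume that $n$ is large in terms of $\kappa$ and $\alpha$. Shift the grading so that $d_b=0$, and call the integers $d_l$ *nodes*. The interval $[d_0,d_n]$ contains $[-\alpha n,\alpha n]$.

The proof has two cases. If the nodes are sparse near $0$ at some scale, the inequalities of §2 apply almost without loss. If they are dense at every scale, we show that they are dense on both sides of $0$. This recovers the logarithmic gain of Proposition 3.1.

### The potential of the nodes

Write $\log^+x=\log\max(1,x)$. For an integer $x$, put
$$f(x)=\sum_l\big(\log^+|x-d_l|-\log^+|d_l|\big),\qquad\Phi=\log\beta_b+\log W.$$
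By (1), we have $\beta_i=\beta_be^{-f(d_i)}$. If $x$ is not a node, then $c/|g(x)|=\beta_be^{-f(x)}$. The results of §2 now take the following form.

First, since $\beta_i\ge1$, and by Proposition 2.3 with $x=y$,
$$f(x)\le\Phi\qquad\text{for all integers }x\in[d_0,d_n]. \tag{6}$$

Second, let $x<y$ be integers such that $[x,y]\subset[d_0,d_n]$ contains no node. Since $W\le\kappa n\le2\kappa m$, Proposition 2.3 gives
$$\frac{y-x}{6\kappa}\le2\Phi-f(x)-f(y). \tag{7}$$

Third, let $y>0$ be a node, and let $k$ be the number of nodes in $(0,y)$. Theorem 2.2, with $a=b$, gives
$$y\sum_{p=k+2}^n\frac1{A_p}\le2\Phi-f(y)+\log\binom{y-1}k. \tag{8}$$

For an integer $u\ge1$, we measure the density of the nodes at scale $u$ by
$$P(u)=\sum_l\min(1,u^2/d_l^2),$$
where the node $0$ contributes $1$. The nodes are distinct integers, so $P(u)\le5u$.

**Lemma 5.1.** *Let $v_1,\dots,v_N$ be nonnegative integers, with no value occurring more than four times. Then*
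$$\sum_j\big(\log 2u-\log^+v_j\big)\le16\sqrt{uN}.$$

*Proof.* Arrange the $v_j$ in increasing order. Then $\max(1,v_j)\ge j/8$. Since $\log x\le2\sqrt x$, the $j$-th term is at most $8\sqrt{u/j}$. Now sum over $j$. ∎

**Lemma 5.2.** *If $x$ and $u$ are integers with $|x|\le u$ and $1\le u\le\alpha n$, then*
$$f(x)\ge-\Phi-40\sqrt{uP(u)}.$$

*Proof.* We estimate $f(x)+f(-x)$ one node at a time.

A node $d$ with $|d|>2u$ contributes $\log(1-x^2/d^2)\ge-2u^2/d^2$. Together these nodes contribute at least $-2P(u)\ge-5\sqrt{uP(u)}$.

A node $d$ with $|d|\le2u$ contributes at least $\log^+\big||d|-|x|\big|-\log2u$. There are at most $4P(u)$ such nodes. By Lemma 5.1, together they contribute at least $-32\sqrt{uP(u)}$.

Thus $f(x)+f(-x)\ge-40\sqrt{uP(u)}$. Apply (6) to $-x$. ∎

Let $N_+(u)$ and $N_-(u)$ be the numbers of nodes in $(0,u]$ and in $[-u,0)$.

**Lemma 5.3.** *With $\nu=N_+(2u)+1$, we have*
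$$2f(u)-f(2u)\ge\tfrac14\big(P(u)-\nu\big)-32\sqrt{u\nu}.$$

*Proof.* A node $d\notin[0,2u]$ contributes
$$-\log\Big(1-\frac{u^2}{(d-u)^2}\Big)\ge\frac{u^2}{(d-u)^2}\ge\frac14\min\Big(1,\frac{u^2}{d^2}\Big).$$
Each of the $\nu$ nodes in $[0,2u]$ contributes at least $-2(\log2u-\log^+|d-u|)$. Apply Lemma 5.1. ∎

### Proof of Theorem 0.3

Set $\varepsilon=(2000\kappa)^{-2}$. Let $J=J(\kappa)$ be a large integer, to be chosen at the end, and put
$$u_0=\lfloor\alpha n/2^{J+2}\rfloor,\qquad u_j=2^ju_0\quad(0\le j\le J).$$
It suffices to show that $\Phi>u_0/(200\kappa)$, because $\log W\le\log\kappa n=o(n)$. Suppose instead that
$$\Phi\le\frac{u_0}{200\kappa}.$$

**Case 1: $P(u)\le\varepsilon u$ for some $u=u_j$ with $j\ge1$.** By Lemma 5.2, we have $-f(x)\le\Phi+40\sqrt\varepsilon\,u$ for $|x|\le u$.

If $[u/2,u]$ contains no node, then (7) gives
$$\frac u{12\kappa}\le4\Phi+80\sqrt\varepsilon\,u\le\frac{3u}{50\kappa},$$
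which is false.

Otherwise, apply (8) to a node $y\in[u/2,u]$. Here $k\le P(u)\le\varepsilon u$, so
$$\log\binom{y-1}k\le4\sqrt{uk}\le4\sqrt\varepsilon\,u.$$
The sum in (8) has at least $n/2$ terms, and $A_p\le\kappa n$. We obtain
$$\frac u{4\kappa}\le3\Phi+44\sqrt\varepsilon\,u<\frac u{25\kappa},$$
which is also false.

**Case 2: $P(u_j)>\varepsilon u_j$ for all $1\le j\le J$.** Set
$$\varepsilon'=(\varepsilon/300)^2,\qquad s=\lceil3000/\varepsilon\rceil,\qquad\rho=2^{-s-1}\varepsilon'.$$
We claim that
$$N_\pm(u_j)\ge\rho u_j\qquad(s<j\le J). \tag{9}$$

By symmetry it is enough to treat $N_+$. Put $\sigma(u)=f(u)/u$. By (6) and Lemma 5.2, we have $|\sigma(u_j)|\le91$ for all $j$.

Suppose that (9) fails for some $j$. As $n$ is large, $N_+(u_j)+1\le2\rho u_j=\varepsilon'u_{j-s}$. So for each of $u=u_{j-s},\dots,u_{j-1}$, Lemma 5.3 applies with $\nu\le\varepsilon'u$. It gives $2f(u)-f(2u)\ge\varepsilon u/8$, that is,
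$$\sigma(u)-\sigma(2u)\ge\varepsilon/16.$$
Adding these $s$ inequalities gives $\sigma(u_{j-s})-\sigma(u_j)>182$. This contradiction proves (9).

Now let $u=u_{s+1}$, and let $y$ be the largest node in $(0,u]$. Then $y\ge N_+(u)\ge\rho u$. We apply (8) to $y$. We have $k<u$, and Lemma 5.2 shows that the right side of (8) is at most $94u$.

Let $j_0$ be the least integer with $\rho u_{j_0-1}\ge2u$. It depends only on $\kappa$, and $j_0>s$. Consider $j_0\le j\le J$ and an integer $p$ with
$$\rho u_{j-1}<p\le\rho u_j.$$
Then $p\ge k+2$. By (9), there are at least $p$ nodes on each side of $0$ within distance $u_j$. Hence $p\le n$ and $A_p\le2u_j$.

For each $j$ there are at least $\rho u_j/4$ such integers $p$. So each $j$ contributes at least $\rho/8$ to the sum in (8). We conclude that
$$\rho u\cdot\frac\rho8\,(J-j_0+1)\le94u.$$
This is false for $J=j_0+\lceil800/\rho^2\rceil$, a number depending only on $\kappa$. Both cases are impossible, and the theorem follows. ∎
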